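\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newenvironment{nproof}[1][Proof.]{\noindent\textit{#1}}{\hfill Q.E.D.\par\medskip}

\title{\Large A Short Proof of the Gromoll-Meyer Theorem\\ for the Weighted Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shen and Zhao proved that $\R^n$ is the only open $n$-manifold, up to diffeomorphism, that can carry a forward complete Finsler metric of positive weighted flag curvature. We give a short proof of this theorem which needs no convex function, no smoothing theorem and no Morse theory. The diffeomorphism comes from the flow of a vector field glued together from radial fields. The same flow proves their companion theorem on compact manifolds with strictly convex boundary.

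\bigskip
\noindent
{\bf Keywords:} Finsler manifold, weighted flag curvature, $T$-curvature, Busemann function\\
{\bf MR(2000) subject classification:} 53C60, 53C20
\end{abstract}

\section{Introduction}

Positive curvature leaves very little room for the topology of an open manifold. By the theorem of Gromoll and Meyer \cite{GM}, a complete open Riemannian manifold of positive sectional curvature is diffeomorphic to $\R^n$. On a Finsler manifold the second variation of length involves, besides the flag curvature, a non-Riemannian quantity called the $T$-curvature. Shen and Zhao \cite{SZ} combined the two into a weighted flag curvature $K^\alpha$, recalled in (\ref{Kalpha}), and obtained the following extension.

\begin{thm}\label{main}
If a forward complete open Finsler manifold $(M,F)$ of dimension $n$ satisfies $K^\alpha>0$ for some $\alpha>0$, then $M$ is diffeomorphic to $\R^n$.
\end{thm}

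Their proof, the only one we know of, follows the method of Greene and Wu \cite{GW1,GW2,Wu}. It estimates the second variation in all directions, uniformly on compact sets, and uses the estimates to build a function $\chi$ whose composition with the Busemann function $b$ is strictly convex. A Finsler version of the Greene-Wu approximation theorem then makes $\chi\circ b$ smooth, and Morse theory finishes the argument. Recent work of Xu \cite{Xu} on weighted Riemannian manifolds also goes through convexification and smoothing.

We work with $b$ itself, and use the second variation only in directions orthogonal to a ray, one direction at a time. This shows that $b$ has no local maximum along any geodesic. Consequently \emph{the radial vector field issuing from a point $q$ increases $b$ wherever $b>b(q)$}. Radial fields are already smooth, and a partition of unity assembles them into a vector field whose flow spreads a coordinate ball over all of $M$. No uniform curvature estimate is required, and nothing has to be smoothed. From Finsler geometry we quote only the Hopf-Rinow theorem, the local theory of geodesics and the variation formulae.

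The same construction gives the second theorem of \cite{SZ}.

\begin{thm}\label{ball}
If a compact Finsler manifold with nonempty, strictly convex boundary satisfies $K^\alpha\ge0$ for some $\alpha>0$, then it is diffeomorphic to a closed Euclidean ball.
\end{thm}

Several ingredients are borrowed. Lemma \ref{second} is the orthogonal case of the estimate in \cite[\S4]{SZ}, and we reprove it by the same computation. The use of supporting functions for $b$ follows Wu \cite{Wu}, and the compactness argument for its sublevel sets is that of Cheeger and Gromoll \cite{CG}; both also appear in \cite{SZ}. Gluing vector fields along which a nonsmooth function increases is a technique of Grove and Shiohama \cite{GrS}; see \cite{GS,Gr} for the nonsmooth approach to convex functions. Busemann and Phadke \cite{BP} stressed that the absence of peaks along geodesics can often replace convexity. The results closest to our Proposition \ref{flow} are those of Yamaguchi \cite{Ya} on quasiconvex functions on Riemannian manifolds, and those of Sabau and Shiohama \cite{SS} on the homeomorphism type of Finsler manifolds with convex functions. Our contribution is the direct passage from Lemma \ref{second} to the diffeomorphism, by way of Lemma \ref{peak} and radial fields.

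\section{Preliminaries}

Manifolds are connected and, until Section \ref{bdry}, have no boundary. Smooth means $C^\infty$. Geodesics are nonconstant, and are called \textit{normal} when they have unit speed. We write $g_y$ for the fundamental tensor of $F$, $G^i$ for the spray coefficients, $D$ for the covariant derivative, $R_y$ for the Riemann curvature and $d$ for the distance, which need not be symmetric. Parallel transport along a geodesic $c$ preserves $g_{c'}$. We use two standard facts (see \cite[Chapter 6]{BCS}).

\begin{enumerate}
\item[(F1)] (Hopf-Rinow) If $M$ is forward complete, then the balls $\{x\mid d(p,x)\le r\}$ are compact, and there is a minimal geodesic from any point to any other.
\item[(F2)] In any Finsler manifold, each point has a neighborhood $W$ such that, for distinct $q,x\in W$, there is a unique minimal normal geodesic from $q$ to $x$, and its velocity $Y_q(x)$ at $x$ is smooth in $x$. We call $Y_q$ the \textit{radial field} of $q$.
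\end{enumerate}

A function $\phi$ of one variable \textit{supports} $f$ at $0$ if $\phi\le f$ near $0$, with equality at $0$.

\begin{Def}
A continuous function $b:M\to\R$ is \emph{admissible} if at each $x\in M$ there is a covector $\xi_x$ with the following property. For every smooth curve $\sigma$ with $\sigma(0)=x$, some smooth function $\phi$ supports $b\circ\sigma$ at $0$ and satisfies
\[
\phi'(0)=\xi_x(\sigma'(0)),
\]
and in addition $\phi''(0)>0$ in case $\sigma$ is a geodesic and $\xi_x(\sigma'(0))=0$.
\end{Def}

We fix one such covector at each point and write $\xi(v)=\xi_x(v)$ for $v\in T_xM$. No continuity in $x$ is assumed.

\begin{lem}\label{peak}
Let $b$ be admissible and let $\gamma:[0,a]\to M$ be a geodesic.
\begin{enumerate}
\item[(a)] $b(\gamma(s))<\max\{b(\gamma(0)),b(\gamma(a))\}$ for $0<s<a$.
\item[(b)] If $b(\gamma(0))\le b(\gamma(a))$, then $\xi(\gamma'(a))>0$.
\item[(c)] $b$ is strictly increasing along every smooth curve $\sigma$ with $\xi(\sigma')>0$.
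\end{enumerate}
\end{lem}

\begin{nproof}
Extend $\gamma$ slightly beyond its ends. At each parameter, $b\circ\gamma$ is supported by a function with $\phi'\ne0$ or $\phi''>0$ there. So $b\circ\gamma$ has no local maximum, which gives (a). If $\xi(\gamma'(a))\le0$, the supporting function at $a$ shows that $b(\gamma(s))>b(\gamma(a))$ for $s$ slightly less than $a$. Together with (a), this gives (b). In (c), $b\circ\sigma$ takes larger values immediately to the right of each parameter. Hence its maximum over any compact interval is attained only at the right endpoint.
\end{nproof}

\section{The T-curvature and the Weighted Flag Curvature}

Let $\Gamma^i_{jk}=\partial^2G^i/\partial y^j\partial y^k$. For nonzero $y,v\in T_xM$, the \textit{$T$-curvature} \cite{Sh} is
\[
T_y(v)=g_{im}(y)\,y^m\left[\Gamma^i_{jk}(v)-\Gamma^i_{jk}(y)\right]v^jv^k .
\]
With $T_y(0)=0$, we have $T_y(\lambda v)=\lambda^2T_y(v)$ for $\lambda\ge0$. Put $\dot T_y(v)=\frac{d}{dt}\big|_{t=0}T_{c'(t)}(E(t))$, where $c$ is the geodesic with $c'(0)=y$ and $E$ is the parallel field along $c$ with $E(0)=v$. When $g_y(y,v)=0$, the \textit{weighted flag curvature} of \cite{SZ} is
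\begin{equation}\label{Kalpha}
K^\alpha(y,v)=\frac{1}{F(y)^2g_y(v,v)}\left[g_y(R_y(v),v)+\dot T_y(v)-\alpha\frac{T_y(v)^2}{g_y(v,v)}\right].
\end{equation}
The conditions $K^\alpha>0$ and $K^\alpha\ge0$ refer to all such pairs $y,v$.

Let $H(s,t)$ be a smooth variation of a normal geodesic $c=H(0,\cdot):[0,l]\to M$, with variation field $V$. Let $L(s)$ be the length of $H(s,\cdot)$. Write $\sigma_t=H(\cdot,t)$, and let $A(t)$ be the acceleration of $\sigma_t$ at $s=0$, whose components are $\partial_s^2H^i+2G^i(\partial_sH)$. It vanishes if $\sigma_t$ is a geodesic or a constant curve. The variation formulae \cite{Sh} state that
\begin{equation}\label{V1}
L'(0)=\Big[g_{c'}(c',V)\Big]_0^l
\end{equation}
and, when $g_{c'}(c',V)\equiv0$,
\begin{equation}\label{V2}
L''(0)=\int_0^l\Big[g_{c'}(D_{c'}V,D_{c'}V)-g_{c'}(R_{c'}(V),V)\Big]dt+\Big[g_{c'}(c',A)-T_{c'}(V)\Big]_0^l .
\end{equation}
We are free to prescribe $V$ and the end curves $\sigma_0,\sigma_l$, provided $\sigma_0'(0)=V(0)$ and $\sigma_l'(0)=V(l)$. Indeed, any variation with field $V$ has the desired end curves up to errors $O(s^2)$, and these can be subtracted in charts at the endpoints, using a cutoff in $t$.

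\begin{lem}\label{second}
Suppose that $\sigma_0$ is a geodesic with $g_{c'(0)}(c'(0),\sigma_0'(0))=0$. Let $V=jE$, where $E$ is parallel, $E(0)=\sigma_0'(0)$, and $j\ge0$ is smooth with $j(0)=1$. Put $\beta^2=g_{c'}(E,E)$, a positive constant, and $k=K^\alpha(c',E)$ with $\alpha>0$. Then
\[
L''(0)\le\beta^2\int_0^l\left[\left(1+\frac1\alpha\right)j'^2-kj^2\right]dt+g_{c'(l)}(c'(l),A(l)).
\]
\end{lem}

\begin{nproof}
Let $\theta=T_{c'}(E)/\beta^2$. Then $T_{c'}(V)=\beta^2j^2\theta$, and (\ref{Kalpha}) reads $g_{c'}(R_{c'}(E),E)=\beta^2(k-\theta'+\alpha\theta^2)$. Since $A(0)=0$, formula (\ref{V2}) becomes
\[
\begin{aligned}
L''(0)-g_{c'(l)}(c'(l),A(l))
&=\beta^2\int_0^l\left[j'^2-j^2(k-\theta'+\alpha\theta^2)-(j^2\theta)'\right]dt\\
&=\beta^2\int_0^l\left[j'^2-kj^2-\alpha j^2\theta^2-2jj'\theta\right]dt .
\end{aligned}
\]
Now use $-\alpha j^2\theta^2-2jj'\theta\le j'^2/\alpha$.
\end{nproof}

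\section{Proof of Theorem \ref{main}}

\subsection{The Busemann function}

Let $M$ be as in Theorem \ref{main} and fix $p\in M$. We write $z\to\infty$ for $d(p,z)\to\infty$. By (F1), every closed noncompact subset of $M$, including $M$ itself, contains a sequence tending to $\infty$. Define
\[
b(x):=\limsup_{z\to\infty}\,\big[d(p,z)-d(x,z)\big].
\]
Then $b(p)=0$. By the triangle inequality, $b$ is finite and
\begin{equation}\label{lip}
b(x')\le b(x)+d(x,x')\qquad\text{for all }x,x'\in M.
\end{equation}
In particular $b$ is continuous.

\begin{lem}\label{ray}
Suppose that $z_i\to\infty$ and $d(p,z_i)-d(x,z_i)\to b(x)$. Let $c_i$ be a minimal normal geodesic from $x$ to $z_i$. Then a subsequence of the $c_i$ converges pointwise to a normal geodesic $c:[0,\infty)\to M$ with $b(c(t))=b(x)+t$.
\end{lem}

\begin{nproof}
The lengths $d(x,z_i)$ tend to infinity. Pass to a subsequence along which $c_i'(0)$ converges, and let $c$ be the geodesic whose initial velocity is the limit. For fixed $t$ and large $i$,
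\[
d(p,z_i)-d(c(t),z_i)\ge d(p,z_i)-d(x,z_i)+t-d(c(t),c_i(t)).
\]
Hence $b(c(t))\ge b(x)+t$. The opposite inequality follows from (\ref{lip}).
\end{nproof}

\begin{lem}\label{adm}
The function $b$ is admissible, and its sublevel sets are compact.
\end{lem}

\begin{nproof}
Given $x$, choose a geodesic $c$ from $x$ as in Lemma \ref{ray}, and put $\xi_x=g_{c'(0)}(c'(0),\cdot)$. Let $\sigma$ be a smooth curve with $\sigma(0)=x$, and let $E$ be the parallel field along $c$ with $E(0)=\sigma'(0)$. For $l>0$, take a variation of $c|_{[0,l]}$ with
\[
V=(1-t/l)E,\qquad \sigma_0=\sigma,\qquad \sigma_l\equiv c(l).
\]
By (\ref{lip}),
\[
b(\sigma(s))\ge b(c(l))-L(s)=b(x)+l-L(s)=:\phi(s).
\]
So $\phi$ supports $b\circ\sigma$ at $0$, and $\phi'(0)=\xi_x(\sigma'(0))$ by (\ref{V1}). If $\sigma$ is a geodesic and $\xi_x(\sigma'(0))=0$, then Lemma \ref{second} gives
\begin{equation}\label{pos}
\phi''(0)\ge\beta^2\left[\frac14\int_0^{l/2}k\,dt-\left(1+\frac1\alpha\right)\frac1l\right].
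\end{equation}
Since $k>0$, this is positive for large $l$. Thus $b$ is admissible.

Let $C=\{b\le a\}$. It suffices to treat $a\ge0$, so that $p\in C$. If $C$ is not compact, it contains a sequence $z_i\to\infty$. At $x=p$, every such sequence satisfies the hypothesis of Lemma \ref{ray}. The geodesics $c_i$ lie in $C$ by Lemma \ref{peak}(a), and hence so does their limit $c$. This contradicts $b(c(t))=t$.
\end{nproof}

\subsection{A Flow Built from Radial Fields}

Let $Z=u^i\,\partial/\partial u^i$ denote the Euler field on $\R^n$.

\begin{prop}\label{flow}
Let $M$ be a Finsler manifold in which there is a geodesic from any point to any other. Let $b$ be an admissible function such that $\{b\le b(x)\}$ is compact for every $x\in M$. Then there is a diffeomorphism $\Phi:\R^n\to M$. It can be chosen so that $\xi(\Phi_*Z)>0$ outside a compact set.
\end{prop}

\begin{nproof}
The function $b$ attains its minimum at some point $o$, and by Lemma \ref{peak}(a) at no other point.

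\medskip
\textit{Step 1: near each $x\ne o$ there is a smooth vector field $Y$ with $\xi(Y)>0$.}
Take a neighborhood $W$ of $x$ as in (F2). By Lemma \ref{peak}(a), a geodesic from $o$ to $x$ contains a point $q\in W$ with $b(q)<b(x)$. By Lemma \ref{peak}(b), $\xi(Y_q)>0$ on $W\cap\{b>b(q)\}$, which is a neighborhood of $x$.

\medskip
\textit{Step 2: gluing.}
Take coordinates $u$ centered at $o$, with Euclidean product $\langle\cdot,\cdot\rangle$. On a small punctured ball $U=\{0<|u|<2\e\}$ we have
\[
\xi(Y_o)>0\qquad\text{and}\qquad\langle Y_o,u\rangle>0.
\]
The first inequality is again Lemma \ref{peak}(b). The second holds because the normal geodesics from $o$ satisfy $\gamma(t)=tw+O(t^2)$ and $\gamma'(t)=w+O(t)$, uniformly in $w=\gamma'(0)$.

Let $B=\{|u|<\e\}$. Use a partition of unity to glue the field $Z$ on $B$, the field $Y_o$ on $U$, and the fields of Step 1 on neighborhoods of the remaining points, chosen disjoint from $\overline B$. Both inequalities above are preserved under convex combinations, so we obtain a smooth vector field $X$ on $M$ such that
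\begin{enumerate}
\item[(i)] $X=Z$ on some ball $B_0\subset B$ centered at $o$;
\item[(ii)] $\langle X,u\rangle>0$ on $\overline B\setminus\{o\}$;
\item[(iii)] $\xi(X)>0$ on $M\setminus B$.
\end{enumerate}
After multiplying $X$ by a smooth positive function equal to $1$ on $B$, we may assume that it is bounded in some complete Riemannian metric. Its flow $\varphi_t$ is then defined for all $t\in\R$.

\medskip
\textit{Step 3: every backward orbit $\{\varphi_{-t}(x)\mid t\ge0\}$ meets $B_0$.}
Suppose that such an orbit misses $B$. By (iii) and Lemma \ref{peak}(c), it lies in the compact set $\{b\le b(x)\}\setminus B$. Its closure $C$ is therefore compact, disjoint from $B$, and mapped into itself by $\varphi_{-t}$ for $t\ge0$. If $z$ minimizes $b$ on $C$, then Lemma \ref{peak}(c) gives $b(\varphi_{-1}(z))<b(z)$, a contradiction. So the orbit enters $B$. By (ii) it stays there, and $|u|^2$ decreases along it at a rate bounded away from zero until it reaches $B_0$.

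\medskip
\textit{Step 4: the diffeomorphism.}
Regard $B_0$ also as a ball in $\R^n$, and define
\[
\Phi(u):=\varphi_t(e^{-t}u)\qquad\text{for any $t$ such that }e^{-t}u\in B_0 .
\]
By (i), this does not depend on $t$. The balls $e^tB_0$ increase to $\R^n$, and $\Phi$ maps each of them diffeomorphically onto $\varphi_t(B_0)$. Hence $\Phi$ is an injective local diffeomorphism, and it is onto by Step 3. Finally, $\Phi(e^su)=\varphi_s(\Phi(u))$, so $\Phi_*Z=X$, and the last assertion follows from (iii).
\end{nproof}

\begin{nproof}[Proof of Theorem \ref{main}.]
By (F1) and Lemma \ref{adm}, Proposition \ref{flow} applies to the Busemann function.
\end{nproof}

\begin{rem}\rm
It is enough to assume that $K^\alpha\ge0$ on $M$ and $K^\alpha>0$ outside a compact set. The geodesic $c$ of Lemma \ref{ray} lies in no compact set, because $b$ is unbounded along it. So $k\ge0$ does not vanish identically, and the right side of (\ref{pos}) is still positive for large $l$.
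\end{rem}

\section{Proof of Theorem \ref{ball}}\label{bdry}

Let $\mathbf n$ be the outward unit vector along $\partial M$ for which $g_{\mathbf n}(\mathbf n,\cdot)$ vanishes on $T\partial M$. As in \cite{SZ}, strict convexity of the boundary means that $g_{\mathbf n}(\mathbf n,D_{\eta'}\eta')<0$ for every geodesic $\eta$ of the induced metric on $\partial M$.

\bigskip
\begin{nproof}[Proof of Theorem \ref{ball}.]
We apply Proposition \ref{flow} to the interior $N$ of $M$ and the function $b=-d(\cdot,\partial M)$. The sets $\{b\le a\}$ with $a<0$ are compact subsets of $N$.

We first check that $b$ is admissible on $N$. Extend $M$ and $F$ slightly across the boundary, so that variations can be formed freely. Given $x\in N$, let $c:[0,l]\to M$ be a shortest normal geodesic from $x$ to $\partial M$. Then $c'(l)=\mathbf n$ by (\ref{V1}). Put $\xi_x=g_{c'(0)}(c'(0),\cdot)$, and let $\sigma$ be a smooth curve with $\sigma(0)=x$. For any variation of $c$ with $\sigma_0=\sigma$ and $\sigma_l$ in $\partial M$, the function $\phi=-L$ supports $b\circ\sigma$ at $0$, and $\phi'(0)=\xi_x(\sigma'(0))$. Now suppose that $\sigma$ is a geodesic and $\xi_x(\sigma'(0))=0$. The parallel field $E$ with $E(0)=\sigma'(0)$ then ends in a nonzero vector $E(l)$ tangent to $\partial M$. Take $V=E$, and let $\sigma_l$ be the geodesic of $\partial M$ with initial velocity $E(l)$. Lemma \ref{second} with $j\equiv1$ gives
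\[
\phi''(0)\ge-g_{\mathbf n}(\mathbf n,A(l))>0 .
\]

Next, let $x,x'$ be distinct points of $N$. A piecewise smooth path in $N$ from $x$ to $x'$ lies in some $C=\{b\le a\}$ with $a<0$. By the Arzel\`a-Ascoli theorem, there is a shortest curve from $x$ to $x'$ among the Lipschitz curves in $C$. By (F2), nearby points of this curve are joined by a minimal geodesic of $N$, which lies in $C$ by Lemma \ref{peak}(a). The curve is therefore locally minimizing in $N$, so it is a geodesic.

Proposition \ref{flow} now gives a diffeomorphism $\Phi:\R^n\to N$. For small $\delta>0$, the set $\{b\ge-2\delta\}$ is a collar of $\partial M$ on which $b$ is smooth and has no critical points. Thus $M$ is diffeomorphic to $M'=\{b\le-\delta\}$. Wherever $b$ is smooth, the support property forces $\xi=db$. We may therefore choose $\delta$ so small that the collar misses $\Phi(0)$ and $db(\Phi_*Z)>0$ on $\{b=-\delta\}$.

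For $w\in S^{n-1}$, the curve $t\mapsto\Phi(tw)$, $t\ge0$, starts in the interior of the compact set $M'$ and eventually leaves $M'$. It can meet $\{b=-\delta\}$ only transversally and outward. So it does so at exactly one time $r(w)>0$, and $r$ is smooth by the implicit function theorem. Hence
\[
\Phi^{-1}(M')=\{tw\mid w\in S^{n-1},\ 0\le t\le r(w)\}.
\]
A radial reparametrization, equal to the identity near $0$, maps this set diffeomorphically onto the closed unit ball.
\end{nproof}

\end{document}
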